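\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Etop}{\mathrm{Ent}_{\mathrm{top}}}
\newcommand{\EL}{\mathrm{Ent}_{\mathrm{Liou}}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\tM}{\widetilde M}

\title[Katok's conjecture near locally symmetric metrics]{A short proof of Katok's entropy conjecture near locally symmetric metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Humbert: near a real or complex hyperbolic metric on a closed manifold of dimension $n\geq 3$, the Liouville and topological entropies agree only for metrics homothetic to the given one. The same argument covers quaternionic and octonionic hyperbolic metrics and yields an $L^2$ stability estimate. Equality of the entropies makes a metric critical for the normalized topological entropy, and the barycenter map shows that the locally symmetric metric is a nondegenerate minimum of this functional.
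\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $M$ be a closed connected manifold of dimension $n$ and let $g$ be a metric of negative sectional curvature on $M$. Its geodesic flow preserves the Liouville probability measure $\mu^g_{\mathrm{Liou}}$ on the unit tangent bundle $S_gM$. We write $\EL(g)$ for the entropy of this measure and $\Etop(g)$ for the topological entropy of the flow. One always has $\EL(g)\leq\Etop(g)$, with equality when $g$ is locally symmetric. The converse was conjectured in \cite{Ka}.

\begin{conj}[Katok]\label{conj}
If $\EL(g)=\Etop(g)$, then $g$ is locally symmetric.
\end{conj}

Call two metrics \emph{homothetic} if one is isometric to a constant multiple of the other. Our aim is a short proof of the following statement. For real and complex hyperbolic metrics it is the main theorem of Humbert \cite[Theorem 1]{Hum}.

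\begin{theo}[Local entropy rigidity]\label{main}
Let $n\geq 3$, let $g_0$ be a negatively curved locally symmetric metric on $M^n$, and set $N=n+16$. There is $\epsilon>0$ such that every metric $g$ with $\|g-g_0\|_{C^N}<\epsilon$ and $\EL(g)=\Etop(g)$ is homothetic to $g_0$.
\end{theo}

\subsection{Existing results}
Katok \cite{Ka} proved Conjecture \ref{conj} for surfaces, and within the conformal class of a locally symmetric metric. Flaminio \cite{Fla} showed that at a real hyperbolic metric the second variation of $\Etop-\EL$ is positive transversally to scalings and diffeomorphisms.

Humbert \cite{Hum} computed this second variation at every locally symmetric metric, in terms of a differential operator with values in symmetric $4$-tensors. He obtained a coercive estimate from the microlocal theory of the X-ray transform, and proved the required injectivity in the real and complex cases. The complex case uses Pestov and Weitzenb\"ock identities and a calculus of raising and lowering operators.

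A recent preprint of OpenAI \cite{OAI} presents a proof of the whole conjecture for $n\geq3$. It establishes the smoothness of the Anosov splitting by means of nonstationary normal forms and Lie algebras of formal vector fields, and then applies \cite{BFL,BCG95}. We use no result of \cite{Fla,Hum,OAI}.

\subsection{Entropy rigidity and the normalized entropy}
Consider the two functionals
\[
\delta(g):=\log\frac{\Etop(g)}{\EL(g)}\geq0,\qquad
\cE(g):=\log\Etop(g)+\frac1n\log\Vol_g(M).
\]
Both are invariant under scalings and diffeomorphisms. To remove these symmetries, let $D_{g_0}^*=-\tr\nabla$ be the divergence of $g_0$ on symmetric $2$-tensors, and say that $g$ is \emph{normalized} if
\[
D_{g_0}^*g=0\quad\text{and}\quad\Etop(g)=\Etop(g_0).
\]
Theorem \ref{main} follows from an estimate for normalized metrics. In the next two statements, $(M^n,g_0)$ is as in Theorem \ref{main}.

\begin{theo}[Stability estimate]\label{stab}
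There is $C>0$ such that every normalized metric $g$ close enough to $g_0$ in $C^{n+15}$ satisfies
\[
\|g-g_0\|_{L^2}^2\leq C\,\delta(g).
\]
\end{theo}

The estimate of \cite[Theorem 2]{Hum} is stated in the stronger norm $H^{3/2}$ and on a $C^{3n/2+7}$-neighborhood. In the quaternionic and octonionic cases it requires an additional orthogonality assumption, which is not needed here. We have not tried to optimize the norms.

The geometric input for Theorem \ref{stab} concerns the topological entropy alone.

\begin{theo}[Quadratic growth]\label{growth}
There is $c>0$ such that every normalized metric $g$ close enough to $g_0$ in $C^5$ satisfies
\[
\cE(g)-\cE(g_0)\geq c\,\|g-g_0\|_{L^2}^2.
\]
\end{theo}

\subsection{Strategy of the proof}
Katok, Knieper and Weiss \cite{KKW} observed that a metric with $\delta(g)=0$ is a critical point of $\cE$. Join $g_0$ to such a metric by a segment, and put $S=g-g_0$. The derivative of $\cE$ along the segment vanishes at both ends, so $\cE(g)-\cE(g_0)$ is of third order in $S$. By Theorem \ref{growth} it is at least $c\|S\|_{L^2}^2$, and interpolation forces $S=0$. Section \ref{secmain} makes this quantitative by means of a comparison inequality of Katok \cite{Ka}. The scheme consisting of a slice, a Taylor expansion and an interpolation is that of \cite{GL,GKL,Hum}. We apply it to $\cE$ instead of $\delta$, so the Liouville entropy is never differentiated.

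Theorem \ref{growth} is a local quantitative form of the minimal entropy theorem of Besson, Courtois and Gallot \cite{BCG91,BCG95,BCG96} (see \cite{Ruan} for the octonionic case, and \cite{Song} for a global stability result of a different kind). We prove it in Section \ref{secgrowth} with their natural map. The construction of this map and the Cauchy--Schwarz estimate for its differential are theirs. Near $g_0$, their determinant inequality reduces to a second order expansion of $\log\det$, which is the same in all four geometries and has a quadratic remainder of the right sign. In particular, the formulas for the Hessian of $\Etop$ from \cite{Pol,Fla} are not needed.

\section{Preliminaries}

All metrics are at least $C^5$. We fix a small open ball $\cU$ around $g_0$ in the $C^5$-norm, consisting of negatively curved metrics, and shrink it when necessary. The notation $g\to g_0$ refers to this norm. Norms of tensors on $M$ are taken with respect to $g_0$, and $|\cdot|$ is the Hilbert--Schmidt norm on matrices. Constants depend only on $(M,g_0)$.

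\subsection{Analytic tools}
We use three standard results.

\smallskip
\noindent\textbf{Regularity of the entropy} (\cite{KKPW}, and \cite{Con} for the Banach space version). The topological entropy is a $C^3$ function on the open set of $C^4$ Anosov vector fields. After radial identification of the unit tangent bundles, the geodesic vector field of $g\in\cU$ is $C^4$ and depends smoothly on $g$. Hence $\Etop$ and $\cE$ are $C^3$ on $\cU$, and after shrinking $\cU$,
\begin{equation}\label{third}
|d^3\cE(g)(S,S,S)|\leq C\|S\|_{C^5}^3,\qquad g\in\cU.
\end{equation}

\noindent\textbf{Ebin's slice} (\cite{Eb}, in the form of \cite[Lemma 2.4]{GKL}). Let $k\geq2$ and $0<\alpha<1$. For $g$ close to $g_0$ in $C^{k,\alpha}$, there is a $C^{k+1,\alpha}$ diffeomorphism $\psi_g$ with $D_{g_0}^*(\psi_g^*g)=0$. Moreover $\psi_g^*g$ tends to $g_0$ in $C^{k,\alpha}$ when $g$ does.

\smallskip
\noindent\textbf{Interpolation} \cite{Nir}. The Gagliardo--Nirenberg inequality, with exponent $\frac{5+n/2}{n+15+n/2}=\frac13$, gives
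\begin{equation}\label{interp}
\|S\|_{C^5}^3\leq C\|S\|_{L^2}^2\|S\|_{C^{n+15}}.
\end{equation}

\subsection{Locally symmetric spaces}
The universal cover $(\tM,g_0)$ is a real, complex, quaternionic or octonionic hyperbolic space. Set $d=1,2,4,8$ accordingly. Spaces of constant curvature are counted as real, so $n\geq2d$ when $d\geq2$. We scale $g_0$ so that its largest sectional curvature is $-1$. Then
\begin{equation}\label{h0}
h_0:=\Etop(g_0)=\EL(g_0)=n+d-2\geq 2d.
\end{equation}
This inequality is the only place where we use $n\geq3$.

For $v\in T_z\tM$, let $R_v$ be the Jacobi operator, with the sign convention $\langle R_vw,w\rangle=-\sec(v,w)|v\wedge w|^2$. If $|v|=1$, its eigenvalues are $0,1,4$, with multiplicities $1$, $n-d$, $d-1$. Set
\[
P_v:=\tfrac13\big(R_v-|v|^2I+v\otimes v\big).
\]
This endomorphism is quadratic in $v$ and satisfies $\langle P_vw,w\rangle=\langle P_wv,v\rangle$. For $|v|=1$ it is the orthogonal projection onto the eigenspace of $R_v$ for the eigenvalue $4$.

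Fix $o\in\tM$. For $\theta\in\partial\tM$, let $B_\theta$ be the Busemann function of $g_0$ vanishing at $o$. Since the curvature is parallel, the Hessian of $B_\theta$ is the square root of the Jacobi operator:
\begin{equation}\label{hess}
\nabla^2B_\theta(z)=I-v\otimes v+P_v,\qquad v=\nabla B_\theta(z).
\end{equation}

\begin{lemm}[Averaged Hessian]\label{alg}
Let $\nu$ be a probability measure on $\partial\tM$ and let $z\in\tM$. Define symmetric endomorphisms $E,E'$ of $T_z\tM$ by
\[
\int\nabla B_\theta(z)\otimes\nabla B_\theta(z)\,d\nu=\frac1n(I+E),\qquad
\int\nabla^2B_\theta(z)\,d\nu=\frac{h_0}n(I+E').
\]
Then $\tr E=\tr E'=0$ and $|E'|\leq\frac12|E|$.
\end{lemm}

\begin{proof}
The traces vanish because $|\nabla B_\theta|=1$ and $\tr\nabla^2B_\theta=h_0$. Let $\cP$ be the linear map on symmetric endomorphisms such that $\cP(v\otimes v)=P_v$. For orthonormal bases $(e_i)$ and $(f_j)$, the numbers
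\[
p_{ij}:=\langle P_{e_i}f_j,f_j\rangle=\langle P_{f_j}e_i,e_i\rangle
\]
are nonnegative, and each row and column has sum $d-1$. Thus $\cP(I)=(d-1)I$. For $E_1=\sum a_i\,e_i\otimes e_i$ and $E_2=\sum b_j\,f_j\otimes f_j$, the Cauchy--Schwarz inequality gives
\[
\langle\cP E_1,E_2\rangle=\sum_{i,j}p_{ij}a_ib_j\leq(d-1)|E_1||E_2|.
\]
So $\cP$ has norm at most $d-1$. Averaging \eqref{hess} gives $h_0E'=\cP E-E$. Therefore $|E'|\leq\frac d{h_0}|E|\leq\frac12|E|$ by \eqref{h0}.
\end{proof}

\subsection{Patterson--Sullivan measures}
The lifts to $\tM$ of the metrics $g\in\cU$ are uniformly bi-Lipschitz to $g_0$, so they share the boundary $\partial\tM$. Let $b^g_\theta$ be the Busemann function of $g$ vanishing at $o$. Then $-\nabla^gb^g_\theta(x)$ is the $g$-unit vector at $x$ pointing to $\theta$, and it is continuous in $(x,\theta)$.

There is a unique probability measure $\mu^g$ on $\partial\tM$ such that the measures
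\begin{equation}\label{PS}
d\mu_x^g(\theta):=e^{-\Etop(g)\,b^g_\theta(x)}\,d\mu^g(\theta)
\end{equation}
satisfy $\gamma_*\mu^g_x=\mu^g_{\gamma x}$ for all $x\in\tM$ and $\gamma\in\pi_1(M)$; see \cite[Chapter 1]{Rob}. For $g=g_0$, each $\mu_x^{g_0}$ is a probability measure under which $\nabla B_\theta(x)$ is uniformly distributed on the unit sphere.

\begin{lemm}[Continuity]\label{cont}
As $g\to g_0$, one has $b^g_\theta\to B_\theta$ in $C^1$ on compact sets, uniformly in $\theta$, and $\mu^g\to\mu^{g_0}$ weakly.
\end{lemm}

\begin{proof}
Let $g_k\to g_0$, $x_k\to x$ and $\theta_k\to\theta$. By the Morse lemma, the $g_k$-ray from $x_k$ to $\theta_k$ stays within a distance independent of $k$ of the $g_0$-ray from $x_k$ to $\theta_k$. Any limit of its initial vectors thus generates a $g_0$-ray from $x$ at bounded distance from the ray $[x,\theta)$, and these two rays must coincide. So $db^{g_k}_{\theta_k}(x_k)\to dB_\theta(x)$, which proves the first claim.

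By the first claim and the continuity of $\Etop$, the equivariance of \eqref{PS} passes to any weak limit of $\mu^{g_k}$. By uniqueness, this limit is $\mu^{g_0}$.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

In this section we deduce Theorems \ref{main} and \ref{stab} from Theorem \ref{growth}.

\subsection{Katok's inequality}
The following bound shows in particular that $g$ is critical for $\cE$ when $\delta(g)=0$.

\begin{prop}\label{katok}
There is $C_1>0$ such that for all $g,g'\in\cU$,
\[
\cE(g')\geq\cE(g)-\delta(g)-C_1\|g'-g\|_{L^2}^2.
\]
\end{prop}

\begin{proof}
Katok's inequality \cite[Section 2]{Ka} states that
\begin{equation}\label{Kineq}
\EL(g)\leq a\,\Etop(g'),\qquad a:=\int_{S_gM}|v|_{g'}\,d\mu^g_{\mathrm{Liou}}.
\end{equation}
We recall a proof. Let $J(t,v)$ be the Jacobian of the polar coordinates $(t,v)\mapsto\exp^g_x(tv)$ on $\tM$. By ergodicity and Pesin's formula \cite{Pes}, for almost every $v$ one has $t^{-1}\log J(t,v)\to\EL(g)$, and the $g'$-length of $\exp_x^g([0,t]v)$ is $(a+o(1))t$. By the theorems of Fubini and Egorov, both limits are uniform on a set $Z$ of positive measure in some unit sphere $S_x\tM$. The image of $[t,t+1]\times Z$ then has volume $e^{(\EL(g)+o(1))t}$ and lies in a $g'$-ball of radius $(a+o(1))t$. Since $\Etop(g')$ is the exponential growth rate of the volume of $g'$-balls \cite{Man}, this gives \eqref{Kineq}.

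Now write $g'=g((I+L)\cdot,\cdot)$, where $|L|\leq\frac12$ if $\cU$ is small. Let $m$ be the normalized volume measure of $g$ and set $s=\frac1n\int_M\tr L\,dm$. By Cauchy--Schwarz, $a^2\leq1+s$, so $\log a\leq s/2$. By Jensen's inequality and the bound $\log(1+x)\geq x-x^2$ for $|x|\leq\frac12$,
\[
\frac1n\log\frac{\Vol_{g'}(M)}{\Vol_g(M)}\geq\frac1{2n}\int_M\log\det(I+L)\,dm\geq\frac s2-\frac1{2n}\int_M|L|^2\,dm.
\]
Adding the inequality $\log\Etop(g')\geq\log\EL(g)-s/2$, which follows from \eqref{Kineq}, proves the proposition.
\end{proof}

\subsection{Stability estimate}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $g=g_0+S$ be normalized, with $\|S\|_{C^{n+15}}<\epsilon$, and set
\[
\phi(t):=\cE(g_0+tS)-\cE(g_0),\qquad |t|\leq1.
\]
Since $\delta(g_0)=0$, Proposition \ref{katok} gives $\phi(t)\geq-C_1t^2\|S\|_{L^2}^2$. Hence $\phi(0)=\phi'(0)=0$. By Taylor's formula, \eqref{third} and \eqref{interp}, the difference $\phi(t)-\frac12\phi''(0)t^2$ is $O(\epsilon\|S\|_{L^2}^2)$. Using this at $t$ and at $1$, we get
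\begin{equation}\label{taylor}
|\phi(t)-t^2\phi(1)|\leq C_2\,\epsilon\|S\|_{L^2}^2.
\end{equation}
For $0<\tau\leq1$, Proposition \ref{katok} applied to $g$ and $g'=g-\tau S$ gives
\begin{equation}\label{slope}
\phi(1)-\phi(1-\tau)\leq\delta(g)+C_1\tau^2\|S\|_{L^2}^2.
\end{equation}
By Theorem \ref{growth}, $\phi(1)\geq c\|S\|_{L^2}^2$. Since $1-(1-\tau)^2\geq\tau$, it follows from \eqref{taylor} that the left side of \eqref{slope} is at least $(c\tau-C_2\epsilon)\|S\|_{L^2}^2$. Thus
\[
(c\tau-C_1\tau^2-C_2\epsilon)\|S\|_{L^2}^2\leq\delta(g).
\]
Fix $\tau$ with $C_1\tau\leq c/2$, and then $\epsilon$ with $C_2\epsilon\leq c\tau/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g$ be close to $g_0$ in $C^{n+16}$, with $\delta(g)=0$. Take $\psi_g$ from the slice theorem with $k=n+15$, and let $\lambda=(\Etop(g)/h_0)^2$, which is close to $1$. The metric $\lambda\psi_g^*g$ is normalized and close to $g_0$ in $C^{n+15}$, and $\delta(\lambda\psi_g^*g)=0$. Theorem \ref{stab} gives $\lambda\psi_g^*g=g_0$.
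\end{proof}

\section{Quadratic growth of the normalized entropy}\label{secgrowth}

It remains to prove Theorem \ref{growth}. Throughout this section, $g$ is normalized and close to $g_0$. In particular $\Etop(g)=h_0$.

\subsection{The natural map}
Following \cite{BCG96}, define for $x,z\in\tM$
\[
W_g(x,z):=\int_{\partial\tM}\nabla B_\theta(z)\,d\mu_x^g(\theta)\in T_z\tM.
\]
By \eqref{PS} and Lemma \ref{cont}, $W_g$ is $C^1$ and $W_g\to W_{g_0}$ in $C^1$ on compact sets. One has $W_{g_0}(x,x)=0$, and the derivative of $W_{g_0}$ in $z$ at $(x,x)$ is $\frac{h_0}nI$ by Lemma \ref{alg}. For $x$ in a compact neighborhood of a fundamental domain, the implicit function theorem therefore gives a nondegenerate zero $F(x)$ of $W_g(x,\cdot)$, with $F\to\mathrm{id}$ in $C^1$ as $g\to g_0$.

This zero is unique, because $W_g(x,\cdot)$ is the gradient of a convex function. As $W_g$ is equivariant, $F$ extends to an equivariant $C^1$ map of $\tM$. It descends to a map $F:M\to M$ which is $C^1$-close to the identity, and hence is a diffeomorphism.

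\subsection{The Jacobian estimate}

\begin{prop}\label{jac}
For $g$ close enough to $g_0$,
\[
\|F^*g_0-g\|_{L^2}^2\leq C\big(\cE(g)-\cE(g_0)\big).
\]
\end{prop}

\begin{proof}
Fix $x\in\tM$, set $z=F(x)$, and let $\nu$ be the probability measure proportional to $\mu_x^g$. Choose orthonormal bases of $(T_x\tM,g)$ and $(T_z\tM,g_0)$. In these bases $A:=dF(x)$ is a matrix, and
\[
\xi(\theta):=\nabla^gb^g_\theta(x),\qquad\eta(\theta):=\nabla B_\theta(z)
\]
are unit column vectors. Let $E,E'$ be given by Lemma \ref{alg} for $\nu$ and $z$. Differentiating $W_g(x,F(x))=0$ with the help of \eqref{PS} gives
\[
\frac{h_0}n(I+E')A=h_0\int\eta\,\xi^{\top}d\nu.
\]
By Lemma \ref{cont} and equivariance, as $g\to g_0$ the matrix $E$ tends to $0$ and $n\int\eta\,\xi^\top d\nu$ approaches the orthogonal group, uniformly in $x$. We may thus write
\begin{equation}\label{factor}
A=(I+E')^{-1}(I+E)^{1/2}G,\qquad G:=n(I+E)^{-1/2}\int\eta\,\xi^\top d\nu,
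\end{equation}
and $T:=G^\top G-I$ tends to $0$ uniformly.

By the definition of $E$, the components of $\sqrt n\,(I+E)^{-1/2}\eta$ are orthonormal in $L^2(\nu)$. The entries of $G$ are their inner products with the components of $\sqrt n\,\xi$. Bessel's inequality gives $|G|^2\leq n\int|\xi|^2d\nu=n$, that is,
\[
\tr T\leq0.
\]

For a small symmetric matrix $X$ one has $\log\det(I+X)=\tr X-\frac12|X|^2+O(|X|^3)$. We apply this to $E'$, $E$ and $T$, recalling that $\tr E=\tr E'=0$ and $|E'|\leq\frac12|E|$. For $g$ close enough to $g_0$, \eqref{factor} gives
\begin{align*}
\log|\det A|&=-\log\det(I+E')+\tfrac12\log\det(I+E)+\tfrac12\log\det(I+T)\\
&\leq\tfrac12|E'|^2-\tfrac14|E|^2-\tfrac14|T|^2+O(|E|^3+|T|^3)\\
&\leq-\tfrac1{10}\big(|E|^2+|T|^2\big).
\end{align*}
It also follows from \eqref{factor} that $A^\top A-I=T+O(|E|)$. Consequently, at every point,
\[
|F^*g_0-g|_g^2=|A^\top A-I|^2\leq C\big(|E|^2+|T|^2\big)\leq C'\big(1-|\det A|\big).
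\]
Integrate against the volume measure of $g$. Since $F$ is a diffeomorphism, the right side integrates to $C'(\Vol_g(M)-\Vol_{g_0}(M))$. Finally, since $\Etop(g)=h_0$,
\[
\Vol_g(M)-\Vol_{g_0}(M)\leq\Vol_g(M)\log\frac{\Vol_g(M)}{\Vol_{g_0}(M)}=n\Vol_g(M)\big(\cE(g)-\cE(g_0)\big).\qedhere
\]
\end{proof}

\subsection{Removing the diffeomorphism}

\begin{proof}[Proof of Theorem \ref{growth}]
Set $S=g-g_0$ and write $F(x)=\exp^{g_0}_xY(x)$, so that $\|Y\|_{C^1}\to0$ as $g\to g_0$. The value of $F^*g_0-g_0$ at $x$ is a smooth function of $(Y(x),\nabla Y(x))$ which vanishes at the origin and has linear part $\mathcal L_Yg_0$. Therefore
\begin{equation}\label{lin}
\|F^*g_0-g_0-\mathcal L_Yg_0\|_{L^2}\leq C\|Y\|_{C^1}\|Y\|_{H^1}.
\end{equation}
Bochner's formula, which extends to $C^1$ vector fields by density, and the bound $\mathrm{Ric}\leq-g_0$ give
\[
\|\mathcal L_Yg_0\|_{L^2}^2=2\int_M\big(|\nabla Y|^2+(\operatorname{div}Y)^2-\mathrm{Ric}(Y,Y)\big)\,d\mathrm{vol}_{g_0}\geq\|Y\|_{H^1}^2.
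\]
Since $D_{g_0}^*S=0$, the tensors $S$ and $\mathcal L_Yg_0$ are orthogonal in $L^2$. Hence
\[
\|S-\mathcal L_Yg_0\|_{L^2}^2\geq\|S\|_{L^2}^2+\|Y\|_{H^1}^2.
\]
For $g$ close enough to $g_0$, the right side of \eqref{lin} is thus at most $\frac12\|S-\mathcal L_Yg_0\|_{L^2}$, and
\[
\|g-F^*g_0\|_{L^2}\geq\tfrac12\|S-\mathcal L_Yg_0\|_{L^2}\geq\tfrac12\|S\|_{L^2}.
\]
Together with Proposition \ref{jac}, this proves Theorem \ref{growth}, and with it Theorems \ref{stab} and \ref{main}.
\end{proof}

\begin{rem}
Let $S$ be smooth, with $D_{g_0}^*S=0$ and $\int_M\tr S\,d\mathrm{vol}_{g_0}=0$. Apply Theorem \ref{stab} to the normalized multiple of $g_0+tS$. Since $S$ is orthogonal to $g_0$, we obtain
\[
\liminf_{t\to0}\,t^{-2}\,\delta(g_0+tS)\geq C^{-1}\|S\|_{L^2}^2.
\]
So the second variation of $\Etop-\EL$ is positive on such tensors in all four geometries. This infinitesimal statement was left open in \cite{Hum} for quaternionic and octonionic hyperbolic metrics.
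\end{rem}

\end{document}
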